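# Instability of the growth exponent of loop-erased random walk under small changes of the conductances

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We show that the growth exponent of loop-erased random walk is not stable under bounded perturbations of the conductances. On the pre-Sierpiński gasket, conductances arbitrarily close to 1 produce every exponent in an open interval around the standard value. We also construct planar graphs of bounded degree on which i.i.d. conductances change the diameter of the uniform spanning tree from polylogarithmic to polynomial, and others on which they do the reverse.

*MSC2020 Subject Classifications:* 60K35, 60K37, 60J80, 28A80

## 1 Introduction

Loop-erased random walk (LERW), introduced by Lawler [La], is the simple path left by a random walk when its loops are removed in the order in which they appear. If it needs about $R^\beta$ steps to reach distance $R$, then $\beta$ is its growth exponent and $1/\beta$ its displacement exponent. The exponents of the underlying walk are robust: sub-Gaussian heat kernel estimates survive any bounded change of the conductances [BB]. We ask whether the exponents of LERW are equally robust, and we show that they are not.

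Let $F=\bigcup_nF_n$ be the infinite pre-Sierpiński gasket, where $F_n$ has side $2^n$ and corners $O,a_n,b_n$. Given conductances on $F$, run the associated walk from $O$ until it hits $\{a_N,b_N\}$, and erase its loops. If these paths converge in law as $N\to\infty$, we call the limit $X$ the infinite LERW, and we write $\ell_n$ for the number of its edges in $F_n$. Put
$$\lambda=\frac{20+\sqrt{205}}{15}=2.2878\ldots,\qquad \beta=\frac{\log\lambda}{\log2}.$$
For unit conductances the growth exponent is $\beta$ ([DD], [HM], [STW], [H]). We prove three theorems.

**Theorem 1.** *For every $\varepsilon\in(0,1)$ there is a $\delta>0$ with the following property. For each $\gamma\in(\beta-\delta,\beta+\delta)$ there are conductances on $F$, with values in $[1-\varepsilon,1+\varepsilon]$, for which the infinite LERW exists and*
$$C_1\,2^{\gamma n}\le E[\ell_n]\le C_2\,2^{\gamma n},\qquad n\ge0,$$
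*with positive constants $C_1,C_2$.*

**Theorem 2.** *For the conductances constructed in Theorem 1,*
$$\lim_{n\to\infty}\frac{\log|X(n)|}{\log n}=\frac1\gamma\quad\text{a.s.},$$
*where $|\cdot|$ is the Euclidean norm.*

The third theorem concerns random conductances. For a finite connected graph with conductances $c$, let $\mathcal T^c$ be a spanning tree chosen with probability proportional to the product of the conductances of its edges. Its branches are LERWs [W], and $\mathcal T^1$ is the uniform spanning tree.

**Theorem 3.** *Let $\nu$ be a law on $(0,\infty)$, other than a point mass, with $\int e^{\theta/w}\nu(dw)<\infty$ for some $\theta>0$. There are planar graphs $G_n$ of maximal degree at most 8, with $N_n\to\infty$ vertices, and constants $C_3,\chi>0$ such that, if the conductances $c$ are i.i.d. with law $\nu$, then with probability tending to one*
$$\operatorname{diam}\mathcal T^1\le C_3(\log N_n)^3,\qquad \operatorname{diam}\mathcal T^c\ge N_n^{\chi}.$$
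*There is another such sequence for which the roles of $\mathcal T^1$ and $\mathcal T^c$ are exchanged.*

The difficulty in Theorem 1 is that an exponent changes only if the conductances are perturbed at a positive fraction of all scales, and nested perturbations ordinarily multiply without bound. We use the fact that resistance and path length are distributed differently. A corner cell $k$ levels below a given cell carries a fraction of order $(3/5)^k$ of its resistance, but only a fraction of order $\lambda^{-k}$ of the length of a crossing. Since $3\lambda/5>1$, altering such cells influences the large-scale choices of the path far more than these cells contribute to its length. This is akin to Kusuoka's singularity of the energy measure with respect to the volume [Ku].

Earlier results on the exponent point towards universality. Kenyon's value $5/4$ on $\mathbb Z^2$ [Ke] was extended by Masson [Ma] to irreducible bounded symmetric walks on planar lattices. On $\mathbb Z^3$ the exponent exists [Sh], and the scaling limit is universal in a class of networks that includes i.i.d. conductances [U]. In high dimensions, Hutchcroft [Hu] derived mean-field behavior from a heat kernel condition.

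All the networks of Theorem 1 satisfy the heat kernel estimates of the standard gasket, by [J] and [BB]. Thus even the graph and these estimates together do not determine the exponent. Instability under bounded perturbations is known for the Liouville property [Ly] and for mixing times [DP]. We know of no earlier example for the growth exponent. Our method does not decide the question on $\mathbb Z^d$.

Makowiec, Salvi and Sun [MSS] began the study of the effect of i.i.d. conductances on the diameter. They proved that on bounded-degree expanders, and on boxes of $\mathbb Z^d$ with $d\ge5$, no law changes it by more than polylogarithmic factors. Their example of a polynomial change uses unbounded degrees and very heavy tails. Theorem 3 shows that bounded degree alone does not prevent such a change, even for laws supported in $[1-\varepsilon,1+\varepsilon]$.

Section 2 sets up the decomposition of paths from large cells to small ones. Section 3 computes the effect of one perturbation, and Section 4 iterates it. Section 5 constructs the infinite walk, and Section 6 proves the theorems.

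## 2 Spanning forests on the pre-Sierpiński gaskets

### 2.1 The pre-Sierpiński gaskets

Let $O=(0,0)$, $a_n=2^n(\frac12,\frac{\sqrt3}2)$ and $b_n=2^n(1,0)$. The graph $F_0$ is the triangle $Oa_0b_0$, and
$$F_{n+1}=F_n\cup(F_n+a_n)\cup(F_n+b_n).$$
For $j\le n$, the graph $F_n$ consists of $3^{n-j}$ translates of $F_j$, called **$j$-cells**, which meet only at their corners. The resistance of an edge is the reciprocal of its conductance.

### 2.2 Forests and crossings

Consider a finite connected network with three distinguished vertices $1,2,3$, called corners. By a **forest** we mean an acyclic spanning subgraph each of whose components contains a corner. Its weight is the product of the conductances of its edges. A forest induces a partition of the corners.

Let $Z$ be the total weight of the spanning trees, and $Z_*$ that of the forests with three components. Let $Z_i$ be the total weight of the forests that *isolate* $i$, meaning that the other two corners are joined to each other but not to $i$. We call the numbers $r_i=Z_i/Z$ the **arms** of the network.

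A **star** consists of a centre joined to the three corners. Its arms are the resistances of its three edges, and we call these edges arms as well.

A **crossing** from $i$ to $j$ is the path joining these corners in a random forest chosen proportionally to its weight. It has **type $J$** (joined) if the forest is chosen among the spanning trees. It has **type $S$** (split) if the forest is chosen among those isolating the third corner.

The next lemma is a form of the substitution principle of Teufl and Wagner [TW]. For unit conductances, the resulting branching structure is that of [STW], and the erasing-larger-loops-first construction of [HM] gives an equivalent one.

**Lemma 4.** *Let a network $G$ with three corners be a union of edge-disjoint networks with three corners, called pieces. Assume that the pieces meet only at their corners, and that each corner of $G$ is a corner of a piece. For a crossing of $G$ of either type, the following hold.*

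1. *The edges of the crossing in a given piece, if there are any, form a single path between two corners of that piece. The partitions induced in the pieces determine which pieces are crossed, between which corners, and with which types.*
2. *Given these partitions, the paths in the crossed pieces are independent crossings of the corresponding types.*
3. *Replacing each piece by a star with the same arms changes neither the law of the partitions nor the arms of $G$.*

*Proof.* A set of edges is a forest of $G$ with a prescribed partition if and only if its restriction to each piece is a forest and the partitions of the pieces fit together, without closing a cycle, to give the prescribed one, with every vertex joined to a corner of $G$. The second condition involves only the partitions, and so does the route of the path through the pieces. Two separate visits of a simple path to one piece would need four corners. This proves (1). Since weights multiply over pieces, (2) follows.

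For (3) it suffices to show that the arms determine $Z_*/Z$. Let $-c_{ij}$ be the off-diagonal entries of the Schur complement of the Laplacian on the corners. For $\{i,j,l\}=\{1,2,3\}$, the matrix-tree theorem for principal minors gives
$$Z=Z_*(c_{12}c_{13}+c_{12}c_{23}+c_{13}c_{23}),\qquad Z_i+Z_j=Z_*(c_{il}+c_{jl}).$$
Hence $Z_i=Z_*c_{jl}$, and $Z_*/Z=r_1r_2+r_2r_3+r_3r_1$. $\square$

### 2.3 Star networks

Let $H_k$ be obtained from $F_k$ by replacing every 0-cell by a star with unit arms. In $H_1$, star $i$ has an outer arm leading to corner $i$, and the other six arms form a ring. We call the two arms between the centres $i$ and $j$ the *side* $ij$.

Whatever the resistances, the weight of a forest is proportional to the product of the resistances of the omitted arms. A spanning tree omits one ring arm, and the path from corner 1 to corner 2 is then as follows.

| Omitted ring arm | Choices | Stars 1 and 2 | Star 3 |
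|---|---|---|---|
| an arm of star 3 | 2 | both $J$ | not crossed |
| an arm of star 1 or 2 on side 13 or 23 | 2 | one $J$, one $S$ | not crossed |
| an arm of side 12 | 2 | one $J$, one $S$ | $J$ |

There are two kinds of forest isolating corner 3.

* **(a)** The outer arm of star 3 and one ring arm are omitted. The table applies, with $S$ in place of $J$ for star 3.
* **(b)** One arm of side 13 and one of side 23 are omitted. Only stars 1 and 2 are crossed, and each has type $S$ in two of the four cases.

With unit arms, the 6 trees contain 10 crossed stars of type $J$ and 4 of type $S$. The 10 forests contain 12 of type $J$ and 10 of type $S$. So $H_1$ has arms $5/3$, and its mean matrix, indexed by $(J,S)$, is
$$M_0=\begin{pmatrix}5/3&2/3\\6/5&1\end{pmatrix}.$$
Its larger eigenvalue is $\lambda$, with right eigenvector $v=(v_J,v_S)=(1,y)$, where
$$y=\frac{3\lambda-5}2=0.9317\ldots,\qquad \lambda y=\frac65+y.\tag{2.1}$$
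By Lemma 4, $H_k$ has arms $(5/3)^k$ and mean matrix $M_0^k$.

With unit resistances an $n$-cell has arms $\frac13(5/3)^n$. For general resistances, we *normalize* the arms of an $n$-cell by dividing by this number. The cell has **strength** $s$ if all three normalized arms equal $s$. Three $n$-cells of strength $s$ form an $(n+1)$-cell of strength $s$. A **pattern** is an assignment of resistances to $F_n$ that is invariant under the six symmetries of the triangle.

## 3 A perturbation which preserves the resistance

In $F_m$ or $H_m$, $m\ge2$, call the midpoints of the three sides of the central hole the **inner junctions**. Let $H_2(t,\tau)$ be $H_2$ with resistance $1+t/2$ on the six arms ending at inner junctions, and $1+\tau$ on the three arms ending at the corners.

Give a crossed star the **score** 1 if it has type $J$. Give it the score $(y+u)/(1+u)$ if it has type $S$ and its omitted arm has resistance $1+u$. Let $\Psi_\sigma(t,\tau)$ be the expected total score of a crossing of type $\sigma$. This is a smooth function near the origin, and $\Psi_\sigma(0,0)=\lambda^2v_\sigma$. Put
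$$R(t)=\frac{50+9t}{3(6+t)},\qquad \tau(t)=\frac{25}9-R(t).$$

**Proposition 5.** *The arms of $H_2(t,\tau)$ equal $R(t)+\tau$. There are positive constants $c_1,c_2,t_0$ such that, for $0\le t\le t_0$, $|e|\le t_0$ and $\sigma\in\{J,S\}$,*
$$\Psi_\sigma(t,\tau(t)+e)\le\lambda^2v_\sigma(1-c_1t+c_2|e|),\tag{3.1}$$
$$\Psi_\sigma(-t,\tau(-t))\ge\lambda^2v_\sigma(1+c_1t).\tag{3.2}$$

*Proof.* When summing weight times score, we may split the weight $1+u$ of an omitted arm into two parts. In the part 1 its star, if crossed, scores $y$. In the part $u$ it scores 1. This is an algebraic identity, valid also for negative $u$.

First take $\tau=0$ and consider one of the three copies of $H_1$ in $H_2$. Number its corners so that 3 is a corner of $H_2$. The perturbed side is then 12. Let $J_{ij}$ be the expected score of a $J$-crossing from $i$ to $j$, and $S_i$ that of an $S$-crossing with $i$ isolated. By Section 2.3, the terms containing $t$ are these.

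* For spanning trees, weight $t$ comes from omitting an arm of side 12. The score is 3 for the path from 1 to 2, and 2 for the path from 1 to 3.
* With 3 isolated, weight $t$ comes from kind (a), with score $2+y$.
* With 1 isolated, weight $t$ comes from kind (a), with score 2. Kind (b) gives two further terms of weight $t$, with scores 2 and $1+y$.

Therefore
$$J_{12}=\frac{6\lambda+3t}{6+t},\qquad J_{13}=\frac{6\lambda+2t}{6+t},$$
$$S_3=\frac{10\lambda y+(2+y)t}{10+t},\qquad S_1=\frac{10\lambda y+(5+y)t}{10+3t}.$$
The arms of this copy are $r_3=\frac{10+t}{6+t}$ and $r_1=r_2=\frac{10+3t}{6+t}$.

Now regard the three copies as pieces. By Lemma 4 they behave as the stars of $H_1$ with outer arms $r_3$ and ring arms $r_1$. The arms of the whole network are $r_3+\frac23r_1=R(t)$. A forest isolating a corner is of kind (a) with probability
$$q=\frac{r_3}{R(t)}=\frac{3(10+t)}{50+9t}.$$
Using the table once more, we obtain
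$$\Psi_J(t,0)=\frac{4J_{13}+J_{12}+2S_1}3,$$
$$\Psi_S(t,0)=q\,\frac{4J_{13}+2S_1+S_3}3+(1-q)(J_{13}+S_1).$$

Next let $\tau$ vary. Every spanning tree contains the three corner arms, so $\Psi_J$ does not depend on $\tau$. The forests that isolate a corner by omitting its arm correspond bijectively to the spanning trees. Hence the arms become $R(t)+\tau$, and
$$\Psi_S(t,\tau)=\frac{R(t)\Psi_S(t,0)+\tau\Psi_J(t,0)}{R(t)+\tau}.$$

At $t=0$ we have $q=3/5$, $q'=-6/125$ and $\tau'=-1/27$. By (2.1),
$$J_{12}'=\frac{3-\lambda}6,\quad J_{13}'=\frac{2-\lambda}6,\quad S_3'=\frac2{25},\quad S_1'=\frac{7-10y}{50}.$$
It follows that
$$\frac{d}{dt}\Psi_J(t,\tau(t))\Big|_{t=0}=\frac{11-5\lambda}{18}+\frac{7-10y}{75},$$
$$\frac{d}{dt}\Psi_S(t,\tau(t))\Big|_{t=0}=\frac{2-\lambda}5+\frac{2(8-10y-\lambda)}{125}-\frac{\lambda^2(1-y)}{75}.$$
Every term is negative, since $\lambda>11/5$ and $4/5<y<1$. Smoothness now gives (3.1) and (3.2). $\square$

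We next concentrate the perturbation in very small cells. Let
$$m=k+2,\qquad h=(3/5)^k,\qquad |t|,|\tau|\le h/2.$$
Let $H_m(t,\tau)$ be $H_m$ with resistance $1+t/(2h)$ on the six arms ending at inner junctions, and $1+\tau/h$ on the three arms ending at the corners. The nine stars containing these arms are called **marked**, even when $t=\tau=0$.

Let $M(t,\tau)_{\sigma\sigma'}$ be the expected number of *unmarked* stars crossed with type $\sigma'$ by a crossing of type $\sigma$.

**Proposition 6.** *The arms of $H_m(t,\tau)$ equal $(R(t)+\tau)/h$, and*
$$\big|(M(t,\tau)v)_\sigma-\lambda^k\Psi_\sigma(t,\tau)\big|\le27.\tag{3.3}$$

*Proof.* Take as pieces the nine copies of $H_k$. Each has one modified arm, which leads to one of its corners and has resistance $1+u/h$, with $u=t/2$ or $u=\tau$. By the bijection used above, the piece has arm $(1+u)/h$ at that corner and $1/h$ at the other two. Replacing the pieces by stars thus gives $H_2(t,\tau)$ with all resistances divided by $h$. This proves the first assertion.

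Fix a piece and two endpoints. Count each unmarked crossed star with weight 1 or $y$, according as its type is $J$ or $S$. Let $e_\sigma$ be the expected count for a $\sigma$-crossing when $u=0$. Since only one star is marked,
$$\lambda^kv_\sigma-1\le e_\sigma\le\lambda^kv_\sigma.$$
Changing $u$ affects only the $S$-crossing that isolates the modified corner. For that crossing, the same bijection shows that the expected count becomes $(e_S+ue_J)/(1+u)$.

In every case the expected count differs by at most 3 from $\lambda^k$ times the score of the corresponding star. Summing over the crossed pieces and applying Lemma 4 gives (3.3). $\square$

The gain in (3.1) and (3.2) will be of order $\lambda^mh$, while the error in (3.3) is bounded. We shall use repeatedly that
$$\lambda^mh=\lambda^2(3\lambda/5)^k\longrightarrow\infty\qquad(k\to\infty).\tag{3.4}$$

Finally we realize a marked star by a cell of the gasket.

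**Lemma 7.** *For small $|u|$ there are numbers $x(u),z(u)=1+O(u)$, independent of $n$, such that three $(n-1)$-cells of strengths $x(u),z(u),z(u)$ form an $n$-cell with normalized arms $1+u,1,1$.*

*Proof.* By Section 2.3, strengths $x,z,z$ give the normalized arms
$$\frac35\Big(x+\frac{(x+z)^2}{2(x+2z)}\Big)\qquad\text{and, twice,}\qquad\frac35\Big(z+\frac{z(x+z)}{x+2z}\Big).$$
At $(1,1)$ both equal 1, and the Jacobian matrix is $\frac1{15}\begin{pmatrix}13&2\\1&14\end{pmatrix}$. The inverse function theorem applies. $\square$

**One step of the construction.** Let $n>m$, and let $s',t,\tau$ be given. Divide $F_n$ into $(n-m)$-cells, which correspond to the stars of $H_m$.

1. On each unmarked cell put a pattern of strength $s'$.
2. Divide each marked cell into three cells. On these put patterns of strengths $s'x(u),s'z(u),s'z(u)$, the first at the corner to which the modified arm leads. Here $u=t/(2h)$ at an inner junction and $u=\tau/h$ at a corner of $F_n$.

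Using the same patterns in symmetric positions, we obtain a pattern on $F_n$. Its star network is a multiple of $H_m(t,\tau)$, so its strength is
$$\tfrac9{25}\,s'\,(R(t)+\tau).\tag{3.5}$$

## 4 Asymptotic behavior of the crossing lengths

Put $\alpha=\varepsilon/2$ and $I=(1-\alpha,1+\alpha)$. Resistances in $I$ correspond to conductances in $[1-\varepsilon,1+\varepsilon]$. For $s\in I$, let $d(s)=\alpha-|s-1|$ be the distance from $s$ to the boundary of $I$. Write $L_\sigma(B)$ for the expected length of a $\sigma$-crossing of a pattern $B$.

We first lower the exponent. For this every cell must be perturbed, including the marked ones. To stay in $I$, we make the perturbation proportional to $d(s)$ and move the unmarked cells back towards strength 1.

**Proposition 8.** *There are $\omega\in[1,\lambda)$ and $K>0$ such that, for every $n\ge0$ and $s\in I$, there is a pattern $B_n(s)$ on $F_n$ of strength $s$, with resistances in $I$, satisfying*
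$$L_\sigma(B_n(s))\le K\omega^n\,\frac{v_\sigma}{d(s)},\qquad\sigma\in\{J,S\}.\tag{4.1}$$

*Proof.* Let $\theta>0$ be a small constant, and put $\kappa=\min\{\theta,\ c_1\theta/(1+3c_2)\}$. For $s\in I$ write $d=d(s)$ and define
$$t=\theta hd,\qquad s'=s-\kappa hd\,(s-1),\qquad e=\tfrac{25}9\big(\tfrac s{s'}-1\big),\qquad\tau=\tau(t)+e.$$
Then (3.5) equals $s$, and $|e|\le3\kappa hd$.

Both $t/h$ and $\tau/h$ are $O(\theta d)$, uniformly in $k$ and $s$. We can therefore fix $\theta$, independently of $k$, so that Propositions 5 and 6 and Lemma 7 apply, and so that the strengths $s''$ used inside the marked cells satisfy $|s''-s|\le d/2$. Thus
$$d(s'')\ge d/2,\qquad d(s')=d\,\big(1+\kappa h(\alpha-d)\big).\tag{4.2}$$

For $n\le m$, let $B_n(s)$ have all resistances equal to $s$. For $n>m$, perform one step of the construction with the above parameters, using the patterns $B_{n-m}(s')$ and $B_{n-m-1}(s'')$. By induction, $B_n(s)$ has strength $s$ and resistances in $I$.

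By (3.1) and the choice of $\kappa$, we have $\Psi_\sigma(t,\tau)\le\lambda^2v_\sigma(1-\kappa hd)$. For $p,q\in[0,1]$ we have $(1-p)/(1+q)\le1-(p+q)/2$. Hence (3.3) and (4.2) give
$$\frac{(M(t,\tau)v)_\sigma}{d(s')}\le\frac{\lambda^mv_\sigma(1-\kappa h\alpha/2)+27}{d}.\tag{4.3}$$

By (3.4), choose $k$ so that $y\lambda^m\kappa h\alpha/4\ge81$. Define $\omega$ by
$$\omega^m=\lambda^m(1-\kappa h\alpha/4).$$
Choose $K$ so that (4.1) holds for $n\le m$, which is possible because $d(s)\le\alpha$.

Let $n>m$, and assume (4.1) at all lower levels. The marked cells contain 27 smaller cells, each crossed at most once. Lemma 4, (4.2) and (4.3) yield
$$L_\sigma(B_n(s))\le K\omega^{n-m}\Big(\frac{(M(t,\tau)v)_\sigma}{d(s')}+\frac{54}d\Big)\le K\omega^{n-m}\,\frac{\lambda^mv_\sigma(1-\kappa h\alpha/2)+81}{d}\le K\omega^n\frac{v_\sigma}d.$$
This completes the induction. $\square$

We now use these patterns to fill the marked cells. Their contribution to the length will be negligible, and a two-type branching process will determine the exponent exactly.

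**Proposition 9.** *There is a $\delta>0$ such that, for each $\gamma\in(\beta-\delta,\beta+\delta)$, there are patterns $A_n$ on $F_n$ of strength 1, with resistances in $I$, having the following properties.*

1. *The ratios $L_\sigma(A_n)/2^{\gamma n}$ are bounded above and below by positive constants.*
2. *If $\Lambda_n^\sigma$ is the length of a $\sigma$-crossing of $A_n$, then $\sum_nP[\Lambda_n^\sigma<2^{\gamma'n}]<\infty$ for every $\gamma'<\gamma$.*

*Proof.* Keep $\theta$, $\omega$, $K$ and the patterns $B_n(s)$ of Proposition 8, and choose $k$ anew. For $t\in[-\theta h\alpha,0]$, put $M_t^*=M(t,\tau(t))$. After decreasing $\theta$ if necessary, the strengths $x(u),z(u)$ required by these parameters lie within $\alpha/2$ of 1, for every $k$.

For large $k$ all entries of $M_0^m$ exceed 9, so $M_0^*$ is strictly positive. The same holds for $M_t^*$, because the set of forests does not depend on $t$. Its Perron eigenvalue $\mu(t)$ is continuous in $t$.

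A crossing always meets a marked star, so $M_0^*\le M_0^m$ and $M_0^*\ne M_0^m$. Hence $\mu(0)<\lambda^m$. At $t=-\theta h\alpha$, (3.2), (3.3) and (3.4) give
$$(M_t^*v)_\sigma\ge\lambda^mv_\sigma(1+c_1\theta h\alpha)-27>\lambda^mv_\sigma$$
for large $k$, and hence $\mu(t)>\lambda^m$.

Fix such a $k\ge2$. The range of $\mu$ contains a neighborhood of $\lambda^m$. Choose $\delta$ so that $|\gamma-\beta|<\delta$ implies both $2^\gamma>\omega$ and $2^{\gamma m}=\mu(t)$ for some admissible $t$. Fix this $t$ and write $\mu=\mu(t)$.

For $n\le m$, let $A_n$ have unit resistances. For $n>m$, perform one step of the construction with parameters $(1,t,\tau(t))$. Use $A_{n-m}$ on the unmarked cells, and the patterns $B_{n-m-1}(\cdot)$ inside the marked cells. By (3.5), $A_n$ has strength 1.

Write $n=n_0+jm$ with $1\le n_0\le m$. For $0\le i\le j$, let $Y_i$ count, by type, the crossed $(n-im)$-cells that were unmarked at each of the first $i$ steps. By Lemma 4 and symmetry, $(Y_i)$ is a two-type Galton–Watson process with mean matrix $M_t^*$ and bounded offspring numbers. Writing $|Y_i|$ for the total population, $E|Y_i|$ is comparable to $\mu^i$.

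We have $\Lambda_n^\sigma\ge|Y_j|$. On the other hand, (4.1) gives
$$L_\sigma(A_n)\le C\,E|Y_j|+C\sum_{i<j}E|Y_i|\,\omega^{(j-i)m}\le C'\mu^j,$$
since $\omega^m<\mu$. This proves (1).

Let $w$ be a positive right eigenvector of $M_t^*$. The martingale $\mu^{-i}Y_i\cdot w$ is bounded in $L^2$, since its $i$-th increment has variance $O(\mu^{-i})$. By the Paley–Zygmund inequality there is a $c>0$ such that $P[|Y_i|\ge c\mu^i]\ge c$ for all $i$ and both initial types.

Every individual has at least $2^m-9\ge2$ children. So generation $i=\lceil\sqrt j\rceil$ has at least $2^i$ individuals, and their descendants are conditionally independent. Consequently
$$P[\,|Y_j|<c\mu^{j-i}\,]\le(1-c)^{2^i}.$$
Since $c\mu^{j-i}=2^{\gamma n-O(\sqrt n)}$, this proves (2). $\square$

## 5 Extension to the infinite Sierpiński gasket

Fix $\gamma$ as in Proposition 9. Put unit resistances on $F_0$, and for each $n\ge0$ put the pattern $A_n$ on both $F_n+a_n$ and $F_n+b_n$. This defines conductances on $F$ with values in $[1-\varepsilon,1+\varepsilon]$. They are invariant under the reflection exchanging $a_n$ and $b_n$, and by induction every $F_n$ has strength 1.

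The next proof uses a backward Markov chain, as Hattori [H] did for unit conductances.

**Proposition 10.** *For these conductances the infinite LERW $X$ exists. For every $n$, its first $\ell_n$ steps have the law of a mixture of $J$- and $S$-crossings of $F_n$ from $O$ to $a_n$ or $b_n$.*

*Proof.* By Wilson's theorem [W], the loop-erasure of the walk stopped on $\{a_N,b_N\}$ is the branch from $O$ in the weighted spanning tree of $F_N$ with $a_N$ and $b_N$ identified. Such trees are the forests of $F_N$ isolating $a_N$ or $b_N$. So the loop-erasure is an $S$-crossing from $O$ to a uniformly chosen one of these two corners.

For $n\le N$, the edges of this path in $F_n$ form an initial segment. By Lemma 4, given its type $\sigma_n$ and its endpoint, this segment is a crossing of $F_n$. By symmetry the endpoint is uniform and independent of $\sigma_n$.

The three $n$-cells of $F_{n+1}$ have equal arms. By Section 2.3, the sequence $\sigma_N,\sigma_{N-1},\dots$ is therefore a Markov chain with transition matrix
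$$\begin{pmatrix}2/3&1/3\\3/5&2/5\end{pmatrix}.$$
For fixed $n$, the law of $\sigma_n$ converges to $(9/14,5/14)$ as $N\to\infty$. Hence the law of the initial segment converges. These limits are consistent in $n$, and Kolmogorov's extension theorem gives $X$. $\square$

## 6 Proof of the theorems

*Proof of Theorem 1.* By Proposition 10 and Lemma 4, $\ell_{n+1}-\ell_n$ is the total length of one or two paths. Given the partitions of the three $n$-cells of $F_{n+1}$, each of these is a $J$- or $S$-crossing of $A_n$. By Proposition 9 (1), $E[\ell_{n+1}-\ell_n]$ is comparable to $2^{\gamma n}$. Since $1\le\ell_0\le2$, summing gives the theorem. $\square$

*Proof of Theorem 2.* Theorem 1, Markov's inequality and the Borel–Cantelli lemma give $\ell_n\le n^22^{\gamma n}$ for all large $n$, almost surely. For each $\gamma'<\gamma$, Proposition 9 (2) gives $\ell_{n+1}\ge2^{\gamma'n}$ for all large $n$, almost surely. Thus $n^{-1}\log_2\ell_n\to\gamma$.

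If $\ell_n<i\le\ell_{n+1}$, then $X(i)$ lies in $F_n+a_n$ or $F_n+b_n$, so $2^n\le|X(i)|\le2^{n+1}$. The theorem follows. $\square$

For Theorem 3 we arrange that a small change of resistance moves a branching process across its critical point. We use networks with two terminals. The restriction of a spanning tree to a two-terminal piece is either a spanning tree of the piece, in which case we call the piece *connected*, or a forest with two components separating its terminals. The ratio of the total weight of these forests to that of the trees is the effective resistance of the piece. As in Lemma 4, given which pieces are connected, the restrictions are independent, and those to the connected pieces are weighted spanning trees.

Let $D_0$ be a single edge, called *direct*. The graph $D_{i+1}$ has terminals $p,q$ and two further distinguished vertices $p',q'$. It consists of

* a *direct* edge $pq$;
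* two *access* edges $pp'$ and $q'q$;
* two parallel chains from $p'$ to $q'$, each made of two copies of $D_i$ in series.

The graph $D_n$ is planar and has $2\cdot4^n-1$ edges.

A **wire** of size $j$ is either a path of $j$ edges or a *necklace* of $j$ four-cycles joined in series at opposite vertices. With unit conductances both have resistance $j$. Let $G_n$ be obtained from $D_n$ by replacing each edge by a wire of size $O(n)$. We refer to the images of the copies of $D_i$ as copies of level $i$.

**Proposition 11.** *For each positive $b\ne1/4$ there is an $\eta>0$ with the following property. Suppose that, for some $r=r(n)>0$, every direct wire has resistance in $[(1-\eta)r,(1+\eta)r]$ and every access wire has resistance in $[(1-\eta)br,(1+\eta)br]$. Then, with probability tending to one uniformly over such conductances,*

1. *$\operatorname{diam}\mathcal T^c\le Cn^3$ if $b>1/4$;*
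2. *$\operatorname{diam}\mathcal T^c\ge e^{n/C}$ if $b<1/4$,*

*where $C$ does not depend on $n$.*

*Proof.* We may take $r=1$. When $\eta=0$, a copy of level $i$ has resistance $\rho_i$, where
$$\rho_0=1,\qquad\rho_{i+1}=\frac{2b+\rho_i}{1+2b+\rho_i}.$$
This sequence decreases to $\rho=\sqrt{b^2+2b}-b$, and $\rho-1/2$ has the sign of $b-1/4$. For general $\eta$, Rayleigh monotonicity puts the resistance in $[(1-\eta)\rho_i,(1+\eta)\rho_i]$.

Consider the path between the terminals in the weighted spanning tree of a copy of level $i+1$. It either follows the direct wire, or makes a *detour* through both access wires and two copies of level $i$. In the second case, given the chain used, its parts in those two copies are independent paths of the same kind.

By the parallel law, the probability of a detour is $1/(1+2b+\rho_i)=1-\rho_{i+1}$, up to a factor between $\frac{1-\eta}{1+\eta}$ and $\frac{1+\eta}{1-\eta}$.

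(1) For small $\eta$, all detour probabilities are at most some $\pi<1/2$. The number of wires on the path is then dominated by twice the total progeny of a subcritical Galton–Watson process, with two children with probability $\pi$ and none otherwise. This progeny has an exponential tail. There are fewer than $4^{n+1}$ copies in $G_n$. By a union bound, with probability tending to one, every connected copy is crossed using $O(n)$ wires, hence $O(n^2)$ edges.

Now take any path in $\mathcal T^c$. At most $2(n+1)$ copies contain one of its endpoints as a non-terminal vertex. In any other copy the path either uses no edge or runs from terminal to terminal. So the path consists of $O(n)$ such crossings, together with edges from $O(n)$ further wires. Its length is $O(n^3)$.

(2) For small $\eta$, the detour probabilities are at least some $\pi>1/2$ at all levels above a fixed $i_0$. Compare with a supercritical Galton–Watson process and apply the second moment method. With probability bounded away from zero, the crossing of a connected copy of level $i=\lfloor n/2\rfloor$ has length at least a constant times $(2\pi)^i$.

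In each chain at least one of the two copies is connected, since otherwise their common vertex would be cut off. So at least half of the $4^{n-i}$ copies of level $i$ are connected. Given which they are, their trees are independent. Hence, with probability tending to one, some copy has such a long crossing. $\square$

*Proof of Theorem 3.* Let $\xi_1,\dots,\xi_4$ be the reciprocals of four independent variables with law $\nu$. The resistance of a path is a sum of independent copies of $\xi_1$. The resistance of a necklace is a sum of independent copies of
$$\zeta=\frac{(\xi_1+\xi_2)(\xi_3+\xi_4)}{\xi_1+\xi_2+\xi_3+\xi_4}\le\frac{\xi_1+\xi_2+\xi_3+\xi_4}4 .$$
Since $\nu$ is not a point mass, the inequality is strict with positive probability. Hence $\phi=E\zeta/E\xi_1<1$.

Give the direct wires size $gn$ and the access wires size $\lceil b_0gn\rceil$, where $g$ is a large integer, and make one of the following two choices.

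* Direct wires are paths, access wires are necklaces, and $\frac14<b_0<\frac1{4\phi}$. Put $b_1=\phi b_0<\frac14$.
* Direct wires are necklaces, access wires are paths, and $\frac\phi4<b_0<\frac14$. Put $b_1=b_0/\phi>\frac14$.

In both cases $G_n$ is planar and $N_n$ is comparable to $n4^n$. A terminal has degree at most 3 within its own copy, so all degrees are at most $3+3+2=8$.

With unit conductances, the hypothesis of Proposition 11 holds for large $n$ with $b=b_0$.

With i.i.d. conductances, take the $\eta$ that Proposition 11 provides for $b=b_1$. Both $\xi_1$ and $\zeta$ have a finite exponential moment. By Cramér's bound, the resistance of a given wire differs from its mean by more than a fraction $\eta/2$ with probability at most $2e^{-c'gn}$, where $c'>0$ does not depend on $g$. Choose $g$ with $c'g>\log4$. Then, with probability tending to one, no wire deviates in this way, and the hypothesis holds with $b=b_1$.

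Since $b_0$ and $b_1$ lie on opposite sides of $1/4$, Proposition 11 gives the first assertion for the first choice and the second assertion for the second. $\square$
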